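\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\D}{D}

\newcommand{\nid}{\noindent}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{\textbf{Two primes, residual averages, and Bertrand's postulate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid Bou-Rabee and McReynolds proved that finitely generated complex linear groups have finite normal residual average. We give a short proof that uses the congruence subgroups at only two primes and yields an explicit bound. We also prove their two versions of Bertrand's postulate for linear groups by elementary means. The Strong Approximation Theorem, the Lubotzky Alternative, and the Chebotarev Density Theorem are not needed.
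\end{abstract}

\nid keywords: \emph{Bertrand's postulate, congruence subgroups, residual average}\smallskip

\nid MSC code: 20E07, 20E18, 20E26

\section{Introduction and main results}

\nid By Chebyshev's proof of Bertrand's postulate \cite{Cheb}, each prime is at most twice the one before it. One consequence is that the least non-divisor of an integer is finite on average. Bou-Rabee and McReynolds \cite{BM} extended both facts from $\Z$ to linear groups. This article gives simpler proofs of their four main theorems, which we state with the same numbering.\smallskip

\nid Throughout, $\Gamma$ denotes an infinite, finitely generated group that is linear over $\C$. A sequence $\set{\Delta_j}$ of finite index normal subgroups of a group $\Gamma_0$ is \emph{prime} if, for every $j$,
\[ [\Gamma_0:\Delta_1\cap\dots\cap\Delta_j]=\prod_{i=1}^j[\Gamma_0:\Delta_i]. \]
Equivalently, $(\Delta_1\cap\dots\cap\Delta_{j-1})\Delta_j=\Gamma_0$ for every $j>1$. The first two theorems concern gaps between indices.

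\begin{thm}\label{Bertrand}
There are a constant $d$, a finite index subgroup $\Gamma_0$ of $\Gamma$, and an infinite prime sequence $\set{\Delta_j}$ in $\Gamma_0$ with
\[ [\Gamma:\Delta_j]<[\Gamma:\Delta_{j+1}]\leq d[\Gamma:\Delta_j] \quad\text{for all } j. \]
Moreover, $\Gamma_0$ and all the $\Delta_j$ can be taken normal in $\Gamma$.
\end{thm}

\nid The last sentence is not part of the statement in \cite{BM}.

\begin{thm}\label{Power}
Given $\delta>0$, there is an infinite sequence $\set{\Delta_j}$ of finite index normal subgroups of $\Gamma$ with
\[ [\Gamma:\Delta_j]<[\Gamma:\Delta_{j+1}]<[\Gamma:\Delta_j]^{1+\delta} \quad\text{for all } j. \]
\end{thm}

\nid The other two theorems concern averages. Let $\wh{\Gamma}$ be the profinite completion of $\Gamma$ and $\mu$ its Haar probability measure. If $\Delta$ has finite index in $\Gamma$, then its closure $\ol{\Delta}$ is an open subgroup of $\wh{\Gamma}$ of the same index. The \emph{divisibility function} is
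\[ \D(g)=\min\set{[\Gamma:\Delta]~:~[\Gamma:\Delta]<\infty,~g\notin\ol{\Delta}},\qquad g\in\wh{\Gamma}, \]
with $\D(1)=\infty$. Allowing only normal subgroups $\Delta$ gives the \emph{normal divisibility function} $\D^\lhd$. The \emph{residual average} and \emph{normal residual average} are
\[ \Ave(\Gamma)=\int_{\wh{\Gamma}}\D\,d\mu,\qquad \Ave^\lhd(\Gamma)=\int_{\wh{\Gamma}}\D^\lhd d\mu. \]
(Infiniteness of $\Gamma$ is also the standing assumption in \cite[Section 2]{BM}. For a finite group one must omit the identity, and the integrals become finite sums.)

\begin{thm}\label{Average}
$\Ave(\Gamma)$ is finite.
\end{thm}

\begin{thm}\label{NormalAverage}
$\Ave^\lhd(\Gamma)$ is finite. More precisely, $\Gamma$ has a representation with infinite image in some $\GL(n,\Z[1/m])$, and for any such representation and any two distinct primes $p,q$ not dividing $m$,
\[ \Ave^\lhd(\Gamma)\leq 2(pq)^{n^2}. \]
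\end{thm}

\nid The idea behind Theorem \ref{NormalAverage} is this. For each $x$, some congruence subgroup of $p$--power level has index comparable to $x$, and that index is a power of $p$ up to a bounded factor. The same is true for $q$. The two indices are nearly coprime, so the intersection of the two subgroups has index at least a constant times $x^2$. Hence $\mu(\D^\lhd>x)=O(x^{-2})$, which is integrable at infinity.

\paragraph{Earlier work.}

The proof of Theorem \ref{NormalAverage} in \cite{BM} takes one congruence subgroup at each of infinitely many primes of a number field. The primes come from the Chebotarev Density Theorem and the Prime Number Theorem, the levels are chosen recursively, and convergence is checked by the ratio test. The only later proof that we know of, by Bou-Rabee, Manolescu, and Myropolska \cite[Section 3]{BMM}, corrects some points and keeps this construction. The argument here needs no information about the distribution of primes.

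Two of its ingredients have close precedents. The expression of the average through the measures $\mu(\D^\lhd>x)$ is in \cite[Lemma 3.1]{BMM}. Biringer, Bou-Rabee, Kassabov, and Matucci \cite[Section 5]{BBKM} multiply linear estimates at separate primes to find the intersection growth of $\SL(k,\Z)$, using the decomposition of its profinite completion as a product. Our observation is that coprimality of indices can replace such a decomposition in an arbitrary linear group.

Theorem \ref{Bertrand} is deduced in \cite{BM} from the Lubotzky Alternative, the Strong Approximation Theorem, and the orders of finite groups of Lie type. Our proof takes about as much space as that deduction, but it rests only on classical theorems of Minkowski, Jordan, and Chebyshev. The use of Jordan's theorem to make different primes independent is adapted from Serre \cite[Section 8]{Serre}. Because we are free to choose our primes, we can do without the theorems of Nori and Artin that he also uses.

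\paragraph{Article layout.}

Section \ref{Prelim} contains two standard lemmas, with proofs. Theorems \ref{Power}, \ref{Average}, and \ref{NormalAverage} follow from them in Section \ref{TwoPrimes}. Section \ref{Gaps} proves Theorem \ref{Bertrand} and is not used elsewhere.

\section{Preliminaries}\label{Prelim}

\paragraph{1. A rational representation.}

We use restriction of scalars and specialization in the usual way (compare \cite[Section 3]{BM2}). We also use Minkowski's theorem \cite{Mink} that a finite subgroup of $\GL(n,\Q)$ embeds in $\GL(n,\F_3)$, and so has order at most $3^{n^2}$.

\begin{lemma}\label{Rational}
For some positive integers $n$ and $m$, there is a homomorphism $\rho\colon\Gamma\to\GL(n,\Z[1/m])$ with infinite image.
\end{lemma}

\begin{proof}
The matrix entries of $\Gamma$ generate a finitely generated field, which is a finite extension of some $\Q(t_1,\dots,t_s)$ with $s\geq0$. Restriction of scalars embeds $\Gamma$ in $\GL(n,\Q(t_1,\dots,t_s))$ for some $n$. Let $h$ be a common denominator for the entries of a finite symmetric generating set, so that $\Gamma\leq\GL(n,\Q[t_1,\dots,t_s,1/h])$.

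Take $3^{n^2}+1$ distinct elements of $\Gamma$, and for each pair of them take a nonzero entry of their difference. Choose a point of $\Q^s$ at which neither $h$ nor any of these finitely many rational functions vanishes. Evaluation at this point maps $\Gamma$ onto a subgroup of $\GL(n,\Q)$ with more than $3^{n^2}$ elements, which is infinite by Minkowski's theorem. Being finitely generated, it lies in some $\GL(n,\Z[1/m])$.
\end{proof}

\paragraph{2. Congruence subgroups.}

Fix any $\rho$ as in Lemma \ref{Rational}. For a finite index subgroup $H$ of $\Gamma$ and a positive integer $N$ prime to $m$, put
\[ H(N)=\set{\gamma\in H~:~\rho(\gamma)\equiv1 \bmod N}. \]
Thus $H(1)=H$, and $H(NN')=H(N)\cap H(N')$ when $N$ and $N'$ are coprime. If $H$ is normal in $\Gamma$, then so is $H(N)$.

\begin{lemma}\label{Tower}
Let $p$ be a prime not dividing $m$. Then $[H:H(p)]\leq p^{n^2}$, and for $k\geq1$,
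\[ [H(p^k):H(p^{k+1})]=p^{e_k}\quad\text{for an integer } 0\leq e_k\leq n^2. \]
Moreover, $[H:H(p^k)]\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The group $H/H(p)$ embeds in $\GL(n,\F_p)$. For $k\geq1$ and $\gamma\in H(p^k)$, write $\rho(\gamma)=1+p^kA$. Then $\gamma\mapsto A\bmod p$ is a homomorphism to the additive group $\Mat(n,\F_p)$ with kernel $H(p^{k+1})$. Finally, $\bigcap_kH(p^k)=H\cap\ker\rho$ has infinite index in $H$.
\end{proof}

\section{Proofs of Theorems \ref{Power}, \ref{Average}, and \ref{NormalAverage}}\label{TwoPrimes}

\begin{proof}[Proof of Theorem \ref{Power}]
Fix a prime $p\nmid m$ and list the distinct subgroups in the chain $\Gamma(p)\geq\Gamma(p^2)\geq\cdots$ as $\Delta_1>\Delta_2>\cdots$. By Lemma \ref{Tower}, the list is infinite and $[\Delta_j:\Delta_{j+1}]\leq p^{n^2}$. Discard the finitely many terms with $[\Gamma:\Delta_j]^\delta\leq p^{n^2}$.
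\end{proof}

\begin{proof}[Proof of Theorems \ref{Average} and \ref{NormalAverage}]
Put $C=(pq)^{n^2}$ and let $x\geq1$. Take the largest $k\geq0$ with $[\Gamma:\Gamma(p^k)]\leq x$. By Lemma \ref{Tower}, this index exceeds $x/p^{n^2}$, and it is a power of $p$ times an integer that is at most $p^{n^2}$. It is therefore divisible by a power of $p$ exceeding $x/p^{2n^2}$. Likewise, some $\Gamma(q^l)$ has index at most $x$ and divisible by a power of $q$ exceeding $x/q^{2n^2}$.

If $\D^\lhd(g)>x$, then $g$ lies in $\ol{\Gamma(p^k)}\cap\ol{\Gamma(q^l)}$. The index of this open subgroup is divisible by both prime powers, and so exceeds $x^2/C^2$. Thus $\mu(\D^\lhd>x)\leq C^2/x^2$, a bound that is trivial for $0<x<1$. Since $\D\leq\D^\lhd$,
\[ \Ave(\Gamma)\leq\Ave^\lhd(\Gamma)=\int_0^\infty\mu(\D^\lhd>x)\,dx\leq\int_0^\infty\min\set{1,\frac{C^2}{x^2}}dx=2C. \qedhere \]
\end{proof}

\nid \textbf{Remark.} With $s$ primes in place of two, the same argument gives $\mu(\D^\lhd>x)=O(x^{-s})$. Hence all moments of $\D^\lhd$ are finite.

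\section{Prime sequences with bounded gaps}\label{Gaps}

\nid To prove Theorem \ref{Bertrand}, we first find many primes whose congruence quotients are independent. We then spend three of them on each $\Delta_j$. One brings the index near a prescribed size, and the other two correct it to within a constant factor. We need the following classical results.\smallskip

\nid \textbf{Jordan's theorem.} \emph{There is a constant $J$, depending only on $n$, with the following property. For any prime $p$, if $Q$ is a quotient of a subgroup of $\GL(n,\F_p)$ and $p\nmid\abs{Q}$, then $Q$ has an abelian normal subgroup of index at most $J$.}\smallskip

\nid This form is \cite[Th\'eor\`eme $3'$]{Serre}. It reduces to the familiar statement over $\C$: by the Frattini argument and the Schur--Zassenhaus theorem, $Q$ is a quotient of a subgroup of order prime to $p$, and such a subgroup lifts to characteristic zero.\smallskip

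\nid \textbf{Chebyshev's estimate} \cite{Cheb}\textbf{.} \emph{For all large $x$, the product of the primes in $(x,2x]$ exceeds $\exp(x/2)$.}

\paragraph{1. The subgroup $\Gamma_0$.}

Let $\Gamma_1$ be the intersection of the normal subgroups of $\Gamma$ of index at most $J$. Since $\Gamma$ is finitely generated, $\Gamma_1$ has finite index and is finitely generated.

Suppose first that $\Gamma_1$ has infinite abelianization. We argue as in the solvable case of \cite{BM}. Let $\Z^b$, with $b\geq1$, be the largest torsion-free abelian quotient of $\Gamma_1$. Let $\Delta_j$ be the preimage of $\ell_j\Z^b$, where $\ell_j$ is the $j$th prime. These subgroups are characteristic in $\Gamma_1$, hence normal in $\Gamma$. Their indices $\ell_j^b$ in $\Gamma_1$ are pairwise coprime, so the sequence is prime. By Bertrand's postulate, Theorem \ref{Bertrand} holds with $\Gamma_0=\Gamma_1$ and $d=2^b$.

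From now on we assume that the commutator subgroup of $\Gamma_1$ has finite index, and we call it $\Gamma_0$. It is normal in $\Gamma$. Write
\[ f(N)=[\Gamma_0:\Gamma_0(N)]. \]

\paragraph{2. Independent primes.}

The next lemma takes the place of strong approximation.

\begin{lemma}\label{Independent}
Let $\Lambda\leq\Gamma_0$ be a finite index normal subgroup of $\Gamma$, and let $p$ be a prime not dividing $m[\Gamma:\Lambda]$. Then $\Lambda\Gamma_0(p^k)=\Gamma_0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The group $Q=\Gamma/\Lambda\Gamma(p^k)$ has order prime to $p$. The $p$--group $\Gamma(p)/\Gamma(p^k)$ thus has trivial image in $Q$, and so $Q$ is a quotient of $\Gamma/\Gamma(p)\leq\GL(n,\F_p)$. By Jordan's theorem, $\Gamma_1$ has abelian image in $Q$. Hence $\Gamma_0\leq\Lambda\Gamma(p^k)$. As $\Lambda\leq\Gamma_0$, intersecting with $\Gamma_0$ gives the claim.
\end{proof}

\nid Fix a large $j_0$. For $j=j_0,j_0+1,\dots$ in turn, we choose odd primes $p_j,q_j,r_j$, in that order, with
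\[ p_j,r_j\in(j^2,2j^2],\qquad q_j\in(4j^2,8j^2]. \]
We require that each new prime not divide
\[ M=m[\Gamma:\Gamma_0]\prod_\ell \ell\abs{\GL(n,\F_\ell)}, \]
where $\ell$ runs over the primes already chosen. In particular, all the chosen primes are distinct. To see that the choice is possible, note that at stage $j$ there are at most $3j$ earlier primes, each at most $8j^2$. So if $j_0$ is large enough,
\[ M\leq m[\Gamma:\Gamma_0](8j^2)^{3j(n^2+1)}<\exp(j^2/2). \]
By Chebyshev's estimate, the primes in either interval cannot all divide $M$.\smallskip

\nid We claim that for distinct chosen primes $\ell_1,\dots,\ell_s$ and any exponents $k_i\geq0$,
\begin{equation}\label{Mult}
f(\ell_1^{k_1}\cdots\ell_s^{k_s})=f(\ell_1^{k_1})\cdots f(\ell_s^{k_s}).
\end{equation}
We may assume that all $k_i\geq1$ and that $\ell_s$ was chosen last. Put $\Lambda=\Gamma_0(\ell_1^{k_1}\cdots\ell_{s-1}^{k_{s-1}})$. Then $\Gamma_0/\Lambda$ embeds in $\prod_{i<s}\GL(n,\Z/\ell_i^{k_i}\Z)$, and the $i$th factor has order $\abs{\GL(n,\F_{\ell_i})}$ times a power of $\ell_i$. Hence $\ell_s\nmid m[\Gamma:\Lambda]$. Lemma \ref{Independent} gives
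\[ [\Gamma_0:\Lambda\cap\Gamma_0(\ell_s^{k_s})]=[\Gamma_0:\Lambda]\,f(\ell_s^{k_s}), \]
and (\ref{Mult}) follows by induction on $s$.

\paragraph{3. Geometric progressions of indices.}

Put $E=(n^2)!$. The following lemma combines the pigeonhole principle with a property of the $p$th power map that is familiar from the theory of $p$--adic analytic groups \cite{DDMS}.

\begin{lemma}\label{Progression}
Let $p\nmid m$ be an odd prime and $L$ a positive integer. Then the values of $f$ at powers of $p$ include a progression
\[ a,~ap^E,~ap^{2E},~\dots,~ap^{LE} \]
whose terms are all at most $p^{2n^4EL}$.
\end{lemma}

\begin{proof}
Take $H=\Gamma_0$ in Lemma \ref{Tower}. As $p$ is odd, for $k\geq1$ we have
\[ (1+p^kA)^p\equiv1+p^{k+1}A \bmod p^{k+2}. \]
So the image of $\Gamma_0(p^k)$ in $\Mat(n,\F_p)$, under the map in the proof of Lemma \ref{Tower}, is contained in the corresponding image of $\Gamma_0(p^{k+1})$. Hence $e_1\leq e_2\leq\dots\leq n^2$.

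Since $f(p^k)\to\infty$, there is a first nonzero term $e_h$, and $f(p^h)=f(p)\leq p^{n^2}$. Among the $n^2EL$ terms starting with $e_h$, some value $e\in\set{1,\dots,n^2}$ occurs at least $EL$ times. By monotonicity these occurrences are consecutive, say starting with $e_k$. Then
\[ f(p^{k+i})=f(p^k)\,p^{ei}\quad\text{for } 0\leq i\leq EL. \]
Since $e$ divides $E$, these values include the required progression, with $a=f(p^k)$. They are all at most $f(p^{h+n^2EL})\leq p^{n^2+n^4EL}\leq p^{2n^4EL}$.
\end{proof}

\paragraph{4. Proof of Theorem \ref{Bertrand}.}

Put $R=8^E$. For every large $j$ we will find a product $N_j$ of powers of $p_j,q_j,r_j$ such that
\begin{equation}\label{Target}
R^j<f(N_j)<R^{j+1}.
\end{equation}
Write $p,q,r$ for these three primes and let $L=\lceil n^2\log_2r\rceil$. Apply Lemma \ref{Progression} to $p$ and to $q$, obtaining progressions with first terms $a$ and $a'$. We move down the first progression and up the second, setting
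\[ b_i=ap^{(L-i)E}\cdot a'q^{iE},\qquad 0\leq i\leq L. \]
The ratio $b_{i+1}/b_i$ equals $(q/p)^E$, and $2<q/p<8$. Hence
\[ 2<b_{i+1}/b_i<R\qquad\text{and}\qquad b_L\geq2^Lb_0\geq r^{n^2}b_0. \]
Also $b_0\leq(pq)^{2n^4EL}$, where $p,q\leq8j^2$ and $L=O(\log j)$. Thus $\log b_0=O((\log j)^2)$, and so $b_0\leq R^j$ for large $j$.

Now take the largest $k\geq0$ with $f(r^k)b_0\leq R^j$. It exists because $f(1)=1$ and $f(r^k)\to\infty$. By Lemma \ref{Tower},
\[ f(r^k)b_L\geq r^{n^2}f(r^k)b_0\geq f(r^{k+1})b_0>R^j. \]
So the numbers $f(r^k)b_i$, for $i=0,\dots,L$, start at or below $R^j$, end above it, and grow by a factor less than $R$ at each step. The first one to exceed $R^j$ is therefore less than $R^{j+1}$. By (\ref{Mult}), it equals $f(N_j)$ for some product $N_j$ of powers of $p,q,r$. This proves (\ref{Target}).

For large $j$, let $\Delta_j=\Gamma_0(N_j)$, which is normal in $\Gamma$. By (\ref{Target}),
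\[ [\Gamma:\Delta_j]<[\Gamma:\Delta_{j+1}]<R^2[\Gamma:\Delta_j]. \]
The $N_j$ are pairwise coprime, so any finite intersection $\bigcap\Delta_j$ equals $\Gamma_0(\prod N_j)$. By (\ref{Mult}), its index in $\Gamma_0$ is $\prod f(N_j)$. The sequence is therefore prime, and after renumbering it we obtain the theorem with $d=R^2$. \qed\medskip

\nid \textbf{Remark.} If one admits the Prime Number Theorem, then $d$ can be any number greater than $1$. In the case of infinite abelianization, use $\ell_{j+1}/\ell_j\to1$ and discard finitely many terms. In the other case, fix $t>1$. The product of the primes in $(x,tx]$ exceeds $\exp((t-1)x/2)$ for large $x$, so we may choose $p_j,r_j\in(j^2,tj^2]$ and $q_j\in(t^2j^2,t^3j^2]$. With $L=\lceil n^2\log_tr\rceil$ and $R=t^{3E}$, the same proof gives $d=t^{6E}$.

\end{document}
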